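\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Nh}{N_{\mathrm{hol}}}

\begin{document}
\title{The minimal number of singular fibers in a holomorphic Lefschetz fibration over the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $g\geq 4$ we construct a holomorphic genus $g$ Lefschetz fibration over an elliptic curve with four singular fibers, and for $g=3$ one with five. We show that four is the holomorphic minimum for $g=4$ and, by Yeung's classification of ball quotients, for all $g\geq5$ other than $19$. We also prove that for $g\geq 9$ the product of the right hand Dehn twists along any four disjoint curves with connected complement is a single commutator.
\end{abstract}

\section{Introduction} \label{sec:intro}

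A Lefschetz fibration can be studied in the smooth category, where it amounts to a relation in a mapping class group, or in the much more rigid holomorphic category. When the base is a torus, the number of singular fibers equals the Euler number of the total space. Thus a fibration with few singular fibers is a small symplectic $4$-manifold in the first case, and a small algebraic surface in the second.

Let $N(g,1)$ be the least number of singular fibers among the non-trivial relatively minimal Lefschetz fibrations of genus $g$ over the torus, where each singular fiber has one node. Let $\Nh(g,1)$ be the same minimum taken over the holomorphic ones. Then $N(g,1)\leq \Nh(g,1)$, so an upper bound for $\Nh(g,1)$ is a stronger statement than the same bound for $N(g,1)$.

Korkmaz and Ozbagci showed that $N(g,1)\geq 2$ (\cite{KO}). The first upper bounds independent of $g$ are due to Hamada, who proved $N(g,1)\leq 6$ for $g\geq3$ and $N(g,1)\leq5$ for $g\geq 7$ (\cite{H1}). The published version of that paper has $N(g,1)\leq 4$ for $g\geq5$ (\cite{H2}). Stipsicz and Yun obtained $3\leq N(g,1)\leq 5$ for $g\geq3$ (\cite{SY}). Baykur and Hamada reached $N(g,1)\leq4$ for $g\geq4$, with examples whose total spaces are not homotopy equivalent to any complex surface (\cite{BH}). Three singular fibers are known to occur only for $g=19$, the genus of the Albanese fibration of the Cartwright--Steger surface (\cite{CS,CKY,SY}). An explicit relation of length three in that genus was recently given by Baykur, Stipsicz and Szab\'o (\cite{BSS}).

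We prove that the best general upper bounds above all hold in the holomorphic category, and that there the bound four is exact apart from $g=19$. Table~\ref{tbl} compares the results.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c|c}
$g$ & $N(g,1)$ in \cite{H1} & $N(g,1)$ in \cite{H2,SY,BH} & $\Nh(g,1)$ \\ \hline\hline
$3$ & $\leq 6$ & $3$, $4$ or $5$ & $4$ or $5$ \\ \hline
$4$ & $\leq 6$ & $3$ or $4$ & $4$ \\ \hline
$5$, $6$ & $\leq 6$ & $3$ or $4$ & $4$ \\ \hline
$\geq7$, $\neq19$ & $\leq 5$ & $3$ or $4$ & $4$
\end{tabular}
\end{center}
\caption{Earlier bounds, and Theorem~\ref{mainthm} in the last column}
\label{tbl}
\end{table}

\begin{thm} \label{mainthm}
The numbers $\Nh(g,1)$ satisfy:
\begin{flushleft}
\textup{(1)} \quad $\Nh(g,1)\leq 4$ for all $g\geq4$, and $\Nh(3,1)\leq5$. \\
\textup{(2)} \quad $\Nh(4,1)=4$, and $\Nh(3,1)\geq4$. \\
\textup{(3)} \quad $\Nh(g,1)=4$ for all $g\geq5$ with $g\neq19$.
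\end{flushleft}
In \textup{(1)}, all fibers can be taken irreducible when $g\geq4$, and the total space can be taken to be a product of two curves of genus $2$ when $g\geq5$.
\end{thm}

The lower bound in (3) is deduced from Yeung's classification of the ball quotients with Euler number three (Theorem~\ref{thm:Y} below). No other result of this paper depends on that classification.

Our construction also strengthens the relations behind the smooth bounds. The papers above find some short product of Dehn twists which is a commutator. In large genus the twists can be prescribed, in the simplest position.

\begin{thm} \label{thm:disjoint}
Let $g\geq9$, and let $c_1,c_2,c_3,c_4$ be any pairwise disjoint simple closed curves in a closed oriented surface of genus $g$ whose union has connected complement. Then $t_{c_1}t_{c_2}t_{c_3}t_{c_4}$ is a single commutator in the mapping class group. It is the local monodromy of a holomorphic fibration over an elliptic curve with only one singular fiber, which is an irreducible curve with four nodes.
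\end{thm}

We stress that we do not lower the numerical bounds for the smooth invariant $N(g,1)$, which remain those of \cite{SY,BH}. What is new is the holomorphic realization in every genus, its sharpness, and Theorem~\ref{thm:disjoint}.

For $g\geq4$ our fibrations come from the difference of two maps from curves to an elliptic curve. This idea is due to Castorena, Mendes Lopes and Pirola (\cite{CMP}). They apply it to two copies of one covering and obtain fibrations with a single singular fiber, which contains the diagonal and is therefore reducible. We use two different coverings, which gives every genus $g\geq5$ and irreducible fibers, and we reach $g=4$ by taking a free quotient. The surfaces used for $g=4$ belong to the family of surfaces isogenous to a product with $p_g=q=2$ classified in \cite{Pe}. Those used for $g=3$ are modeled on Rito's double covers of abelian surfaces (\cite{R}). We claim no novelty for these surfaces themselves.

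Section~\ref{sec:basis} fixes the conventions and states the results that we quote. Section~\ref{sec:tools} prepares two lemmas, one on products of curves and one on ball quotients. The fibrations are constructed in Section~\ref{sec:upper}, and the lower bounds are proved in Section~\ref{sec:lower}.

\section{Lefschetz fibrations} \label{sec:basis}

General references are \cite{GS} for Lefschetz fibrations and \cite{BHPV} for complex surfaces. We write $\Sigma_g$ for the closed oriented surface of genus $g$, $\mathcal{M}_g$ for its mapping class group, and $t_c$ for the right hand Dehn twist along $c$. The Euler number, the signature and the canonical class are denoted by $e$, $\sigma$ and $K$.

Let $f\colon X\to E$ be a holomorphic map with connected fibers from a compact connected complex surface onto an elliptic curve. Suppose that every critical point is non-degenerate, so that $f$ has the form $z_1^2+z_2^2$ in suitable local coordinates. We call $f$ a \textit{holomorphic Lefschetz fibration} if moreover different critical points lie on different fibers. It is \textit{non-trivial} if it has a critical point, and \textit{relatively minimal} if no fiber contains a sphere of self-intersection $-1$. The latter is automatic when all fibers are irreducible. If the regular fiber $F$ has genus $g$ and there are $n$ critical points, then
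\[
e(X)=n,\qquad K^2=2n+3\sigma(X),\qquad K\cdot F=2g-2 .
\]

For Theorem~\ref{thm:disjoint} we put all the critical points on one fiber instead.

\begin{lem} \label{lem:monodromy}
Suppose that $f\colon X\to E$ has regular fiber $\Sigma_g$ and exactly $k$ critical points, which are non-degenerate and lie on one irreducible fiber. Then $t_{c_1}\cdots t_{c_k}$ is a commutator in $\mathcal{M}_g$ for any $k$ disjoint simple closed curves whose union has connected complement.
\end{lem}

\begin{proof}
The vanishing cycles are $k$ disjoint curves. Their complement is homeomorphic to the singular fiber with its nodes removed, which is connected by irreducibility. The product of the right hand twists along them is the monodromy of a loop around the critical value. This loop is a commutator in the fundamental group of the punctured torus, so the product is a commutator. Any two systems of $k$ disjoint curves with connected complement differ by an orientation-preserving diffeomorphism (\cite[Section~1.3]{FM}), and a conjugate of a commutator is a commutator.
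\end{proof}

A \textit{ball quotient} is a compact quotient of the unit ball in $\mathbb{C}^2$ by a torsion-free discrete subgroup of $PU(2,1)$. Its canonical class is ample. We quote three theorems.

\begin{thm}[Stipsicz--Yun {\cite[Theorem~1.1 and Section~2]{SY}}] \label{thm:SY}
A non-trivial relatively minimal Lefschetz fibration over the torus has at least three singular fibers. If it has exactly three, then they are irreducible and the total space has signature $1$.
\end{thm}

\begin{thm}[Yau \cite{Yau}, Miyaoka \cite{Mi}] \label{thm:MY}
A minimal surface of general type with $K^2=3e$ is a ball quotient.
\end{thm}

\begin{thm}[Yeung \cite{Y1,Y2}, Cartwright--Koziarz--Yeung \cite{CKY}] \label{thm:Y}
A ball quotient with $e=3$ and $b_1>0$ is, up to complex conjugation, the Cartwright--Steger surface. This surface has $b_1=2$, and the general fiber of its Albanese map is a connected curve of genus $19$.
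\end{thm}

\section{Maps to an elliptic curve} \label{sec:tools}

\subsection{The difference of two coverings}

The complement of $m$ points in an elliptic curve $E$ has fundamental group
\[
\langle a,b,\gamma_1,\dots,\gamma_m \mid [a,b]=\gamma_1\cdots\gamma_m\rangle ,
\]
where $\gamma_j$ encircles the $j$-th point and $a,b$ represent a fixed basis of $\pi_1(E)$. By the Riemann existence theorem, a transitive action of this group on a finite set defines a connected compact Riemann surface with a branched covering map to $E$. We specify coverings by the images of these generators.

For $i=1,2$ let $q_i\colon C_i\to E$ be a connected branched covering of degree $d_i$. Suppose that it has $r_i$ ramification points, all of index two, and let $B_i\subset E$ be the set of their images. Note that $r_i=2g(C_i)-2$. Define
\[
\Delta\colon C_1\times C_2\to E,\qquad \Delta(x,y)=q_1(x)-q_2(y).
\]
For $c\in E$ put $U_c=E\setminus(B_1\cup(c+B_2))$. The maps $q_1$ and $c+q_2$ are unbranched over $U_c$, so $\pi_1(U_c)$ acts on their fibers $\Omega_1$ and $\Omega_2$ over a base point.

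\begin{lem} \label{lem:difference}
\textup{(1)} The map $\Delta$ has exactly $r_1r_2$ critical points. They are non-degenerate, and the set of critical values is $B_1-B_2$. \\
\textup{(2)} A regular fiber has Euler number $-(d_1r_2+d_2r_1)$. \\
\textup{(3)} If $\pi_1(U_c)$ is transitive on $\Omega_1\times\Omega_2$, then $\Delta^{-1}(c)$ is irreducible. \\
\textup{(4)} The assumption of \textup{(3)} holds if the normal subgroup generated by the loops around the points of $B_1\setminus(c+B_2)$ is transitive on $\Omega_1$.
\end{lem}

\begin{proof}
(1) The differential of $\Delta$ vanishes at $(x,y)$ exactly when both $x$ and $y$ are ramification points. Near such a point, in a flat coordinate of $E$ and suitable coordinates of the two curves, $\Delta$ is a constant plus $z_1^2-z_2^2$.

(2) The fiber $\Delta^{-1}(c)$ is the fiber product of $q_1$ and $c+q_2$. If $c$ is a regular value, these two coverings have disjoint branch sets. The fiber product then covers $E$ with $d_2r_1+d_1r_2$ ramification points of index two, and the Riemann--Hurwitz formula applies.

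(3) The part of the fiber product over $U_c$ is dense in it, and is the covering space with fiber $\Omega_1\times\Omega_2$. It is smooth, and it is connected by transitivity.

(4) The normal subgroup in question acts trivially on $\Omega_2$. The whole group is transitive on $\Omega_2$ since $C_2$ is connected. So we can first move the second coordinate of a pair to any position, and then move the first one while fixing the second.
\end{proof}

\subsection{Curves in ball quotients}

The local inverses of the universal covering map give a ball quotient an atlas whose transition maps are projective transformations. We call these charts \textit{projective}. A piece of a complex curve is totally geodesic if and only if it lies in a complex line in such a chart. Both parts of the next lemma are classical; the second is the inflection divisor of a foliation. We include the proofs.

\begin{lem} \label{lem:ball}
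Let $X$ be a ball quotient. \\
\textup{(1)} For a holomorphic immersion $\nu\colon C\to X$ of a connected compact Riemann surface, we have
\[
2\deg \nu^*K\leq 3\,(2g(C)-2),
\]
with equality if and only if $\nu$ is totally geodesic. \\
\textup{(2)} For a holomorphic Lefschetz fibration $f\colon X\to E$, there is a non-zero holomorphic section of $K^{\otimes2}$ which vanishes along every totally geodesic component of a fiber.
\end{lem}

\begin{proof}
(1) Scale the metric so that its holomorphic sectional curvature is $-1$, and let $\omega$ be its K\"ahler form. The Ricci form is $-\frac32\omega$, so $2\pi\deg\nu^*K=\frac32\operatorname{Area}(C)$. By the Gauss equation the induced metric on $C$ has curvature at most $-1$, with equality everywhere exactly when $\nu$ is totally geodesic. The Gauss--Bonnet theorem gives $\operatorname{Area}(C)\leq2\pi(2g(C)-2)$, with the same case of equality.

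(2) Let $\theta$ be the pull-back by $f$ of a non-zero holomorphic $1$-form on $E$. In a projective chart $(z_1,z_2)$, define a vector field $v$ by $\iota_v(dz_1\wedge dz_2)=\theta$ and put
\[
W(v)=\det\bigl(v,(Dv)v\bigr),
\]
where $Dv$ is the Jacobian matrix of $v$. The non-constant integral curves $\ell$ of $v$ parametrize the smooth parts of the fibers, and $W(v)=\det(\ell',\ell'')$ along them. Hence $W(v)$ vanishes identically along $\ell$ if and only if $\ell$ lies in a line.

For a holomorphic function $u$ we have $W(uv)=u^3W(v)$. Let $\phi$ be a change of projective charts, with Jacobian determinant $J$. Since $\phi$ takes lines to lines, $D^2\phi(\xi,\xi)$ is a multiple of $D\phi(\xi)$ for every vector $\xi$. Therefore $W(\phi_*v)\circ\phi=J\,W(v)$. The vector field attached to the new chart is $v'=\phi_*(J^{-1}v)$, so
\[
W(v')\circ\phi=J^{-2}\,W(v).
\]
It follows that $W(v)(dz_1\wedge dz_2)^{\otimes2}$ is a global holomorphic section of $K^{\otimes2}$ with the required vanishing. A regular fiber $F$ has $K\cdot F=2g-2>0$, so the inequality of (1) is strict for $F$. Thus $F$ is not totally geodesic, and the section is non-zero.
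\end{proof}

\section{Proof of the upper bounds} \label{sec:upper}

We treat the cases $g\geq5$, $g=4$ and $g=3$ in this order, and then prove Theorem~\ref{thm:disjoint}.

\begin{proof}[Proof of Theorem~\textup{\ref{mainthm} (1)} for $g\geq5$]
Take an elliptic curve $E$ and two-point subsets $B_1=\{u_1,u_2\}$ and $B_2=\{v_1,v_2\}$ such that the four points $u_j-v_k$ are distinct. Put $d_1=2$ and $d_2=g-3\geq2$. Let $q_i\colon C_i\to E$ be the covering of degree $d_i$ branched over $B_i$ given by
\[
a\mapsto(1\;2\;\cdots\;d_i),\qquad b\mapsto1,\qquad \gamma_1,\gamma_2\mapsto(1\;2).
\]
Then $r_1=r_2=2$, so both curves have genus $2$. By Lemma~\ref{lem:difference}~(1), the map $\Delta$ has four non-degenerate critical points with distinct values.

By the choice of the points, no translate $c+B_2$ contains both $u_1$ and $u_2$. A loop around either of these points exchanges the two sheets of $q_1$. Hence every fiber is irreducible by Lemma~\ref{lem:difference}~(3) and (4). The Euler number of a regular fiber is $-(2\cdot2+2(g-3))=2-2g$. Thus $\Delta$ is a relatively minimal holomorphic Lefschetz fibration of genus $g$ with four singular fibers.
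\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{mainthm} (1)} for $g=4$]
Consider the dihedral group of order eight and a subgroup of index two,
\[
G=\langle \rho,s\mid \rho^4=s^2=(\rho s)^2=1\rangle,\qquad H=\{1,s,\rho^2,\rho^2s\}.
\]
Take an elliptic curve $E_0$ and distinct points $w_1,w_2\in E_0$. Define connected Galois coverings $C_1\to E_0$ and $C_2\to E_0$ with group $G$ as follows:
\begin{align*}
C_1&\text{ is branched over }w_1,w_2, & a&\mapsto\rho, & b&\mapsto1, & \gamma_1,\gamma_2&\mapsto s;\\
C_2&\text{ is branched over }0, & a&\mapsto\rho, & b&\mapsto s, & \gamma_1&\mapsto[\rho,s]=\rho^2 .
\end{align*}
The non-trivial stabilizers are $\langle s\rangle$ and $\langle\rho^2s\rangle$ on $C_1$, and $\langle\rho^2\rangle$ on $C_2$. So the diagonal action of $G$ on $C_1\times C_2$ is free, and $X=(C_1\times C_2)/G$ is a smooth surface.

All these stabilizers lie in $H$, and the two induced homomorphisms $\pi_1(E_0)\to G/H$ agree. Hence $C_1/H$ and $C_2/H$ can be identified with one unbranched double covering $E$ of $E_0$. Choose the origin of $E$ over $0$. The deck transformation of $E\to E_0$ is then the translation by a point $\tau$ of order two. The quotient maps $q_i\colon C_i\to E$ have only ramification of index two, with
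\[
d_1=d_2=4,\qquad r_1=8,\qquad r_2=4 .
\]
The set $B_1$ consists of the four points over $w_1$ and $w_2$, and $B_2=\{0,\tau\}$. An element of $H$ preserves each $q_i$, and an element of $G\setminus H$ adds $\tau$ to both. Therefore $\Delta=q_1-q_2$ descends to a holomorphic map
\[
f\colon X\to E .
\]

By Lemma~\ref{lem:difference}~(1), $f$ has $8\cdot4/8=4$ critical points, all non-degenerate. Its set of critical values is $B_1-B_2=B_1$, which has four elements. So the critical points lie on different fibers.

Let $c\in E$. The set $c+B_2$ is a fiber of $E\to E_0$, so for some $j$ it misses both points of $E$ over $w_j$. The local monodromies of the $H$-covering $q_1$ at these two points are $s$ and $\rho s\rho^{-1}=\rho^2s$, which generate $H$. By Lemma~\ref{lem:difference}~(3) and (4), $\Delta^{-1}(c)$ is irreducible, and so is its image $f^{-1}(c)$. A regular fiber of $f$ has Euler number $-(4\cdot4+4\cdot8)/8=-6$, so its genus is $4$.
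\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{mainthm} (1)} for $g=3$]
Consider the elliptic curves
\[
E_1\colon\ y_1^2=x_1(x_1-2)(x_1-\tfrac12),\qquad
E_2\colon\ y_2^2=x_2(x_2-3)(x_2-\tfrac13).
\]
On each of them let $o$ be the origin at infinity, and let $\tau=(0,0)$, a point of order two. The translation by $\tau$ takes $x_i$ to $1/x_i$. Regard $x_i$ as a map to $\mathbb{P}^1$ and put
\[
\widetilde D=\{x_2=x_1^2\}\cup(E_1\times\{o\})\cup(E_1\times\{\tau\})\subset E_1\times E_2 .
\]
This curve is invariant under the translation by $(\tau,\tau)$. So it is the inverse image of a curve $D$ in the abelian surface $A=(E_1\times E_2)/\langle(\tau,\tau)\rangle$. The first projection induces a fiber bundle $A\to E=E_1/\langle\tau\rangle$ with fiber $E_2$.

Let $P\subset A$ be a fiber of this bundle and let $S\subset A$ be the image of $E_1\times\{o\}$. Numerically, $P$ and $S$ pull back to $2(\{o\}\times E_2)$ and $2(E_1\times\{o\})$. Since $x_1^2$ and $x_2$ have degrees $4$ and $2$, the class of $\widetilde D$ is $4(\{o\}\times E_2)+4(E_1\times\{o\})$. Hence $D-2P-2S$ is numerically trivial, and so lies in the divisible group $\operatorname{Pic}^0(A)$. Thus $\mathcal{O}_A(D)$ has a square root, and there is a double covering $X_0\to A$ branched along $D$.

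We examine how $\widetilde D$ meets $\{p\}\times E_2$. If $x_1(p)^2\notin\{0,\infty,3,\frac13\}$, it meets it transversely in four points. The corresponding fiber of $X_0\to E$ is regular and connected, of genus $3$.

Suppose that $x_1(p)^2\in\{3,\frac13\}$. The critical values of $x_1^2$ are $0,\infty,4,\frac14$. So there are eight such points $p$, they are not critical points of $x_1^2$, and they give four points of $E$. The curve $\widetilde D$ meets $\{p\}\times E_2$ transversely at $(p,o)$ and $(p,\tau)$. It has one further point there, with local equation $z^2=t$, where $t$ and $z$ are coordinates of $E_1$ and $E_2$. Over this point $X_0$ is given by $w^2=z^2-t$. It is smooth, and the projection $t=z^2-w^2$ has a non-degenerate critical point. The fiber is irreducible, because it is a double covering of $E_2$ having a simple branch point.

The remaining points $p=o,\tau$ give a single point of $E$, so we may take $p=\tau$. The intersection at $(\tau,o)$ is transverse, and the only other intersection point is $(\tau,\tau)$. Near it choose coordinates with $x_1=t^2$ and $x_2=z^2$. Then $X_0$ has the equation
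\[
w^2=z(z^2-t^4).
\]
This is the only singular point of $X_0$. Let $X$ be the weighted blow-up at this point, with weights $(1,2,3)$ for $(t,z,w)$. In the chart $z=t^2\zeta$, $w=t^3\eta$ the equation becomes
\[
\eta^2=\zeta(\zeta^2-1).
\]
So in this chart $X$ is smooth, $t$ has no critical point, and the exceptional curve is an affine elliptic curve. The chart misses only the point $[t:z:w]=[0:1:1]$ of the exceptional curve. Near that point we use the chart
\[
(t,z,w)=(\lambda\mu,\ \lambda^2m,\ \lambda^3m),
\]
in which the equation is $m=m^2-\mu^4$ and the point is $(\lambda,\mu,m)=(0,0,1)$. By the implicit function theorem $X$ is smooth there, with coordinates $(\lambda,\mu)$. The projection $t=\lambda\mu$ has a non-degenerate critical point. The fiber consists of the exceptional elliptic curve and a double covering of $E_2$ branched at two points, which has genus $2$.

Consequently $X\to E$ is a holomorphic Lefschetz fibration of genus $3$ with five singular fibers. No fiber has a rational component, so it is relatively minimal.
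\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:disjoint}}]
Put $d=g-5\geq4$. Let $q_1$ and $q_2$ be the coverings of an elliptic curve $E$, of degrees $4$ and $d$, branched only over $0$ and given by
\begin{align*}
q_1&\colon & a&\mapsto(1\;3), & b&\mapsto(1\;2\;3\;4),\\
q_2&\colon & a&\mapsto(1\;2\;\cdots\;d), & b&\mapsto(1\;3).
\end{align*}
In both cases the long cycle conjugates $(1\;3)$ to $(2\;4)$, so $\gamma_1=[a,b]$ acts as $(1\;3)(2\;4)$. Hence $r_1=r_2=2$. By Lemma~\ref{lem:difference}~(1), $\Delta$ has four non-degenerate critical points, all on the fiber over $0$.

We claim that $\langle a,b\rangle$ is transitive on $\{1,\dots,4\}\times\{1,\dots,d\}$. A power of $a$ takes any pair to a pair of the form $(i,2)$. Since $b$ fixes the letter $2$ in the second factor and is a $4$-cycle in the first, a power of $b$ takes $(i,2)$ to $(1,2)$. This proves the claim.

By Lemma~\ref{lem:difference}~(3), $\Delta^{-1}(0)$ is irreducible. A regular fiber is obtained from it by smoothing the nodes, and is therefore connected. Its Euler number is $-(2\cdot4+2d)=2-2g$. Lemma~\ref{lem:monodromy} now gives the theorem.
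\end{proof}

\section{Proof of the lower bounds} \label{sec:lower}

\begin{lem} \label{lem:three}
Let $f\colon X\to E$ be a non-trivial relatively minimal holomorphic Lefschetz fibration of genus $g\geq3$ with at most three singular fibers. Then it has exactly three, they are irreducible, and $X$ is a ball quotient with $e=3$ and $K^2=9$.
\end{lem}

\begin{proof}
Theorem~\ref{thm:SY} gives the first two claims and $\sigma(X)=1$. Hence $e=3$ and $K^2=9$. The surface is projective, since $(K+mF)^2>0$ for $m\geq0$. Every rational curve lies in a fiber, so $X$ is minimal. A minimal projective surface with $K^2>0$ is rational or of general type, and $X$ is not rational because it maps onto $E$. Theorem~\ref{thm:MY} completes the proof.
\end{proof}

In view of part (1), it remains to show that a fibration as in Lemma~\ref{lem:three} does not exist for the genera in question.

\begin{proof}[Proof of Theorem~\textup{\ref{mainthm} (2)}]
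Let $F_1,F_2,F_3$ be the singular fibers of such a fibration. The normalization of $F_j$ has genus $g-1$ and is immersed in $X$, and $K\cdot F_j=2g-2$. Lemma~\ref{lem:ball}~(1) gives
\[
2(2g-2)\leq3(2g-4).
\]
This is false for $g=3$.

For $g=4$ it is an equality, so all three $F_j$ are totally geodesic. The divisor of the section in Lemma~\ref{lem:ball}~(2) is then $F_1+F_2+F_3+R$, with $R$ effective or zero. The numerical class of $R$ is $2K-3F$, and $K\cdot F=6$. Therefore
\[
K\cdot R=2\cdot9-3\cdot6=0,\qquad F\cdot R=2\cdot6=12 .
\]
Since $K$ is ample, the first equation forces $R=0$, which contradicts the second.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{mainthm} (3)}]
Let $f\colon X\to E$ be as in Lemma~\ref{lem:three}. Then $b_1(X)>0$, so by Theorem~\ref{thm:Y} the surface $X$ is the Cartwright--Steger surface or its conjugate. Its Albanese variety is an elliptic curve, and $f$ is the Albanese map followed by an unbranched covering of $E$. This covering has degree one because the fibers of $f$ are connected. Hence $g=19$.
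\end{proof}

\begin{remark}
$(1)$ In Theorem~\ref{thm:disjoint} four curves cannot be replaced by one or two, since the resulting relation would contradict Theorem~\ref{thm:SY}. We do not know whether three disjoint curves can suffice. \\
$(2)$ By Theorem~\ref{mainthm}, a Lefschetz fibration over the torus with three singular fibers and genus $g\geq3$, $g\neq19$, cannot be holomorphic. Our lower bounds use the complex structure in an essential way, and do not exclude a smooth example. \\
$(3)$ For $g=3$, the existence of a fibration with four singular fibers remains open in both categories.
\end{remark}

\end{document}
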